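\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\mathrm{Lip}}

\title{\bf A Short Proof of the Harnack Inequality for Singular Stochastic Equations on Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Harnack inequality of Da Prato, R\"ockner and Wang \cite{DRW} for equations with an $m$-dissipative drift. The transition semigroup is shown to be the limit of a chain which alternates the resolvent of the drift with a Gaussian step. For this chain the inequality, with exactly the required constant, follows by induction from H\"older's inequality. No nonlinear stochastic equation has to be solved. The sector condition and the finite dimensional invariant subspaces assumed in \cite{DRW} are not needed.
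\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 60H15, 47D07, 35R15.

\section{Introduction, setting and main results}

The purpose of this paper is to give a short proof of the main theorem of \cite{DRW}. That theorem is a dimension-free Harnack inequality, of the type introduced by Wang \cite{W97}, for the semigroup which Da Prato and R\"ockner \cite{DR} attached to the equation
\begin{equation}\label{eq}
dX(t)=(AX(t)+F(X(t)))\,dt+\sigma\,dW(t).
\end{equation}
We begin with the setting of \cite{DRW}. The state space is a real separable Hilbert space $(H,\langle\cdot,\cdot\rangle,|\cdot|)$, and $W$ is a cylindrical Wiener process on it. Operator and Hilbert--Schmidt norms are written $\|\cdot\|$ and $\|\cdot\|_{HS}$.\medskip

\noindent(H1) $A$ generates a $C_0$-semigroup $(T_t)_{t\ge0}$ on $H$, and there is $\omega\in\R$ with $\langle Ax,x\rangle\le\omega|x|^2$ on $D(A)$. In particular $\|T_t\|\le e^{\omega t}$.\medskip

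\noindent(H2) $\sigma$ is a bounded, self-adjoint, positive operator with bounded inverse, and $\int_0^\infty(1+t^{-\alpha})\|T_t\sigma\|_{HS}^2\,dt$ is finite for some $\alpha>0$.\medskip

\noindent(H3) $F:D(F)\subset H\to2^H$ is $m$-dissipative: $I-F$ is onto, and $\langle u-v,x-y\rangle\le0$ whenever $u\in F(x)$ and $v\in F(y)$.\medskip

For $x\in D(F)$ let $F_0(x)$ be the element of $F(x)$ of least norm. Let $\mathcal E_A(H)$ be the space spanned by the functions $\cos\langle\ell,\cdot\rangle$ and $\sin\langle\ell,\cdot\rangle$, $\ell\in D(A^*)$. On this space the Kolmogorov operator of \eqref{eq} is
$$
L_0g(x)=\tfrac12\,\mathrm{Tr}\,(\sigma^2D^2g(x))+\langle x,A^*Dg(x)\rangle+\langle F_0(x),Dg(x)\rangle,\qquad x\in D(F).
$$
The last hypothesis provides a reference measure.\medskip

\noindent(H4) $\mu$ is a Borel probability measure on $H$, carried by $D(F)$, such that
$$
\int_H(1+|x|^2)(1+|F_0(x)|)\,\mu(dx)<\infty,\qquad \int_HL_0g\,d\mu=0\quad\forall\,g\in\mathcal E_A(H).
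$$

We write $H_0$ for the support of $\mu$ and $\|\cdot\|_1$ for the norm of $L^1(H,\mu)$. The spaces of bounded Borel and bounded Lipschitz functions are $B_b(H)$ and $\Lip_b(H)$, and $[g]$ is the Lipschitz constant of $g$. The following result defines the semigroup that the Harnack inequality is about.

\begin{Theorem}[Da Prato and R\"ockner]\label{tDR}
Let $(H1)$--$(H4)$ hold.
\begin{enumerate}
\item[(i)] The closure $L_\mu$ of $(L_0,\mathcal E_A(H))$ in $L^1(H,\mu)$ generates a $C_0$-semigroup $(P_t^\mu)$ of positivity preserving contractions, with $P_t^\mu1=1$ and with invariant measure $\mu$.
\item[(ii)] For $t>0$ there is a probability kernel $p_t^\mu(x,dy)$, $x\in H_0$, such that for every $f\in B_b(H)$ the function $p_t^\mu f=\int f(y)\,p_t^\mu(\cdot,dy)$ is continuous on $H_0$ and equals $P_t^\mu f$ $\mu$-a.e.
\end{enumerate}
\end{Theorem}

\begin{Remark}\em
This is \cite[Theorem 2.3, Corollary 2.5, Proposition 5.7]{DR}, in the form recalled in \cite[Section 1]{DRW} in order to state the Harnack inequality. We use it only as stated above. The gradient estimates and the approximating semigroups of \cite{DR} play no role in our argument.
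\end{Remark}

We can now state the theorem.

\begin{Theorem}\label{tmain}
Let $(H1)$--$(H4)$ hold. For all $p>1$, $t>0$, $x,y\in H_0$ and all nonnegative $f\in B_b(H)$,
\begin{equation}\label{harnack}
(p_t^\mu f(x))^p\le p_t^\mu f^p(y)\,\exp\left[\|\sigma^{-1}\|^2\,\frac{p\,\omega\,|x-y|^2}{(p-1)(1-e^{-2\omega t})}\right].
\end{equation}
For $\omega=0$ the quotient $\omega/(1-e^{-2\omega t})$ is read as $1/(2t)$.
\end{Theorem}

This is \cite[Theorem 1.6]{DRW}, with the same constant and with one hypothesis fewer. Hypothesis (H5) of that paper requires in addition that $1+\omega-A$ satisfy the weak sector condition, and that $A$ have a sequence of finite dimensional invariant subspaces with dense union. Accordingly, (H5) can also be removed from \cite[Corollaries 1.7 and 1.8]{DRW}:

\begin{Corollary}\label{cor}
Let $(H1)$--$(H4)$ hold. Then
\begin{enumerate}
\item[(i)] $p_t^\mu$ maps $L^p(H,\mu)$ into $C(H_0)$ whenever $t>0$ and $p>1$;
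\item[(ii)] no measure other than $\mu$ satisfies $(H4)$.
\end{enumerate}
\end{Corollary}

The proof in \cite{DRW} passes through three approximations of \eqref{eq}. The drift is replaced by its Yosida approximation, this is smoothed by a Gaussian convolution, and the resulting equation is projected to finite dimensions by means of (H5) and the theory of variational solutions. There the coupling and Girsanov argument of \cite{ATW} is applied. The return to $p_t^\mu$ rests on a weak convergence in the time variable, taken from the proof of \cite[Proposition 5.7]{DR}. Related results have been obtained by couplings in infinite dimensions (see \cite{O} and the monograph \cite{W13}), and by gradient estimates for finite dimensional projections of the Yosida approximations \cite{ABF}.

We replace all of this by one explicit operator and one limit. The operator is $S_hg=(R_hg)\circ(I-hF)^{-1}$, where $(R_h)$ is the Ornstein--Uhlenbeck semigroup of the linear part of \eqref{eq}. We show that $S_{t/n}^n$ converges to $P_t^\mu$ on Lipschitz functions and that it satisfies \eqref{harnack} for every $n$.

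The work closest in method is that of Altschuler and Chewi \cite{AC}, which builds on \cite{FMTT}. They derive sharp Harnack inequalities on $\R^d$ by discretizing time and spreading the displacement $x-y$ over the steps. Our induction is a version of their argument \cite[Section 3.2]{AC}, written for functions instead of R\'enyi divergences. The shift made in a single step is the usual null control for the linear equation; compare \cite{ORW}. Chains which alternate a resolvent with Gaussian noise are familiar in sampling \cite{P}, and summing one-step errors is the classical way to prove a product formula. What we have not found in the literature is the one-step estimate \eqref{local}. It compares $S_h$ directly with the abstract semigroup $P_h^\mu$, uniformly over Lipschitz functions, although $F_0$ need not be continuous.

Section 2 contains the product formula, and Section 3 the Harnack inequality for the chain. In Section 4 the two are combined to prove Theorem \ref{tmain} and Corollary \ref{cor}.

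\section{Reduction to discrete time}

For $h>0$ put $J_h=(I-hF)^{-1}$ and $F_h=(J_h-I)/h$. By the basic theory of maximal monotone operators \cite[Propositions 2.2 and 2.6]{B}, $J_h$ is a $1$-Lipschitz map defined on all of $H$, and
\begin{equation}\label{yosida}
|F_h(x)|\le|F_0(x)|,\qquad\lim_{h\to0}F_h(x)=F_0(x),\qquad x\in D(F).
\end{equation}
By (H2), the Wiener integral $\xi_h=\int_0^hT_{h-s}\sigma\,dW(s)$ is a centered Gaussian vector in $H$, with $\E\langle\ell,\xi_h\rangle^2=\int_0^h|\sigma T_s^*\ell|^2ds$. For $g\in B_b(H)$ define
$$
R_hg(x)=\E\,g(T_hx+\xi_h),\qquad S_hg(x)=R_hg(J_hx).
$$
The operator $S_h$ maps $\Lip_b(H)$ into itself, and $[S_hg]\le e^{\omega h}[g]$. In this section we abbreviate $P_t^\mu$ to $P_t$.

\begin{Proposition}\label{pprod}
Let $(H1)$--$(H4)$ hold. There is a function $\varepsilon$ with $\lim_{h\to0}\varepsilon(h)=0$ such that
\begin{equation}\label{local}
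\|P_hg-S_hg\|_1\le h\,\varepsilon(h)\,[g],\qquad h>0,\ g\in\Lip_b(H).
\end{equation}
Consequently $S_{t/n}^nf\to P_tf$ in $L^1(H,\mu)$ as $n\to\infty$, for all $t>0$ and $f\in\Lip_b(H)$.
\end{Proposition}

\noindent{\bf Proof.} Note that $S_hg(x)=\E\,g(T_hx+hT_hF_h(x)+\xi_h)$. We freeze the drift in this expression at an arbitrary vector $v\in H$, and compare both $P_hg$ and $S_hg$ with $u_h$, where
$$
u_r(x)=\E\,g(T_rx+rv+\xi_r),\qquad r\ge0.
$$

\noindent{\bf Step 1.} We claim that for all $g\in\Lip_b(H)$
\begin{equation}\label{frozen}
|P_hg-u_h|\le[g]\int_0^hP_s|T_{h-s}F_0-v|\,ds\qquad\mu\mbox{-a.e.}
\end{equation}
The integral is taken in $L^1(H,\mu)$, where the integrand is continuous in $s$.

For $g=e^{i\langle\ell,\cdot\rangle}$ with $\ell\in D(A^*)$ we have
$$
u_r(x)=\exp\Big(i\langle T_r^*\ell,x\rangle+ir\langle\ell,v\rangle-\frac12\int_0^r|\sigma T_s^*\ell|^2ds\Big),
$$
and $T_r^*\ell\in D(A^*)$. Hence
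\begin{align*}
\partial_ru_r(x)&=\big(i\langle A^*T_r^*\ell,x\rangle-\tfrac12|\sigma T_r^*\ell|^2+i\langle\ell,v\rangle\big)\,u_r(x),\\
L_0u_r(x)&=\big(i\langle A^*T_r^*\ell,x\rangle-\tfrac12|\sigma T_r^*\ell|^2+i\langle\ell,T_rF_0(x)\rangle\big)\,u_r(x).
\end{align*}
Both expressions are continuous in $r$, and for $r\le h$ they are bounded by a multiple of the integrable function $1+|x|+|F_0(x)|$. Now let $g\in\mathcal E_A(H)$. By linearity and dominated convergence, $u_r$ belongs to $\mathcal E_A(H)$, the map $r\mapsto u_r$ is $C^1$ and $r\mapsto L_0u_r$ is continuous in $L^1(H,\mu)$, and
$$
(L_0u_r-\partial_ru_r)(x)=\big\langle T_rF_0(x)-v,\ \E\,Dg(T_rx+rv+\xi_r)\big\rangle .
$$
The right side has modulus at most $[g]\,|T_rF_0(x)-v|$. Since $P_s$ preserves positivity, \eqref{frozen} follows from
$$
P_hg-u_h=\int_0^h\frac{d}{ds}\,P_su_{h-s}\,ds=\int_0^hP_s(L_0u_r-\partial_ru_r)\big|_{r=h-s}\,ds .
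$$

Every $g\in\Lip_b(H)$ is the pointwise limit of a uniformly bounded sequence $g_m\in\mathcal E_A(H)$ with $[g_m]\le[g]$. Indeed, choose an orthonormal basis $(e_j)$ of $H$ inside the dense subspace $D(A^*)$ and write $x_j=\langle x,e_j\rangle$. Let $\theta_m:\R\to\R$ be periodic, $1$-Lipschitz and equal to the identity on $[-m,m]$. The function $g(\sum_{j\le m}\theta_m(x_j)e_j)$ is periodic in each of its finitely many variables and has Lipschitz constant at most $[g]$. Take for $g_m$ one of its Fej\'er means which is uniformly within $1/m$ of it. A Fej\'er mean is an average of translates, so it increases neither the supremum norm nor the Lipschitz constant. Along this sequence $P_hg$ and $u_h$ converge in $L^1(H,\mu)$, so \eqref{frozen} holds for $g$.\medskip

\noindent{\bf Step 2.} Clearly $|u_h-S_hg|\le h[g]\,|T_hF_h-v|$. Together with \eqref{frozen} this gives
$$
|P_hg-S_hg|\le h[g]\,\Delta_h^v\quad\mu\mbox{-a.e.},\qquad
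\Delta_h^v:=|T_hF_h-v|+\frac1h\int_0^hP_s|T_{h-s}F_0-v|\,ds .
$$
The left side does not involve $v$, and $\Delta_h^v$ does not involve $g$. So if $(v_j)$ is a dense sequence in $H$, then \eqref{local} holds with
$$
\varepsilon(h)=\int_H\inf_j\Delta_h^{v_j}\,d\mu .
$$
By \eqref{yosida} and dominated convergence, both $T_hF_h$ and $T_hF_0$ tend to $F_0$ in $L^1(H,\mu;H)$ as $h\to0$. Since $(P_s)$ is strongly continuous and contractive, $\Delta_h^v\to2|F_0-v|$ in $L^1(H,\mu)$ for each $v$. Therefore, for every $N$,
$$
\limsup_{h\to0}\varepsilon(h)\le2\int_H\min_{j\le N}|F_0-v_j|\,d\mu .
$$
As $N\to\infty$ the right side tends to $0$ by dominated convergence.\medskip

\noindent{\bf Step 3.} Let $h=t/n$. Since $P_h$ is a contraction, \eqref{local} yields
$$
\|P_tf-S_h^nf\|_1=\Big\|\sum_{k=0}^{n-1}P_h^{n-1-k}(P_h-S_h)S_h^kf\Big\|_1\le t\,e^{|\omega|t}\,\varepsilon(t/n)\,[f],
$$
which tends to $0$ as $n\to\infty$. $\Box$

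\section{The discrete time case}

Fix $p>1$ and set
$$
q=\frac p{p-1},\qquad\kappa=\frac q2\,\|\sigma^{-1}\|^2,\qquad\tau(t)=\int_0^te^{-2\omega s}ds .
$$
The exponent in \eqref{harnack} is then $\kappa|x-y|^2/\tau(t)$.

We use the Cameron--Martin formula in the following form. If $(\xi,\eta)$ is a centered Gaussian vector in $H\times\R$ and $\rho=\exp(\eta-\frac12\E\eta^2)$, then
\begin{equation}\label{CM}
\E\,g(\xi+\E[\eta\xi])=\E[\rho\,g(\xi)]\quad\forall\,g\in B_b(H),\qquad(\E\rho^q)^{p-1}=e^{\frac q2\E\eta^2}.
\end{equation}
The first identity need only be checked for $g=e^{i\langle\ell,\cdot\rangle}$, where both sides equal $\exp(i\E[\eta\langle\ell,\xi\rangle]-\frac12\E\langle\ell,\xi\rangle^2)$. The second follows from $\E\rho^q=\exp(\frac12q(q-1)\E\eta^2)$.

\begin{Proposition}\label{pdisc}
Let $(H1)$--$(H3)$ hold. For all $h>0$, $n\ge1$ and all nonnegative $f\in B_b(H)$,
\begin{equation}\label{disc}
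(S_h^nf(x))^p\le S_h^nf^p(y)\,\exp\left[\frac{\kappa|x-y|^2}{\tau(nh)}\right],\qquad x,y\in H.
\end{equation}
\end{Proposition}

\noindent{\bf Proof.} Put $\varphi=S_h^nf$, $\psi=S_h^nf^p$ and $a=\tau(nh)$. Then \eqref{disc} is equivalent to
\begin{equation}\label{ind}
\varphi(y+az)^p\le\psi(y)\,e^{\kappa a|z|^2},\qquad y,z\in H.
\end{equation}
In this form it also holds, trivially, for $n=0$. Assume \eqref{ind} for some $n\ge0$, and let
$$
b=\tau((n+1)h)=\tau(h)+e^{-2\omega h}a .
$$
Given $z\in H$, set $\eta=\int_0^he^{-2\omega s}\langle\sigma^{-1}T_sz,dW(s)\rangle$. The integrand is deterministic, so $(\xi_h,\eta)$ is a centered Gaussian vector, and
$$
\E[\eta\,\xi_h]=\int_0^he^{-2\omega s}\,T_{h-s}T_sz\,ds=\tau(h)T_hz,\qquad
\E\eta^2\le\|\sigma^{-1}\|^2\,\tau(h)\,|z|^2 .
$$
The vector $z'=e^{-2\omega h}T_hz$ satisfies $bT_hz=\tau(h)T_hz+az'$ and $|z'|^2\le e^{-2\omega h}|z|^2$. By \eqref{CM}, H\"older's inequality and \eqref{ind},
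\begin{align*}
(R_h\varphi(y+bz))^p&=\big(\E[\rho\,\varphi(T_hy+\xi_h+az')]\big)^p\\
&\le e^{\kappa\tau(h)|z|^2}\,\E\big[\varphi(T_hy+\xi_h+az')^p\big]\\
&\le e^{\kappa\tau(h)|z|^2+\kappa a|z'|^2}\,\E\,\psi(T_hy+\xi_h)\ \le\ e^{\kappa b|z|^2}R_h\psi(y).
\end{align*}
Thus $(R_h\varphi(x))^p\le R_h\psi(y)\,e^{\kappa|x-y|^2/b}$ for all $x,y\in H$. We apply this at the points $J_hx$ and $J_hy$. Since $|J_hx-J_hy|\le|x-y|$, we obtain \eqref{disc} for $n+1$. $\Box$

\section{Proof of Theorem \ref{tmain} and its consequences}

\noindent{\bf Proof of Theorem \ref{tmain}.} First let $0\le f\in\Lip_b(H)$, so that also $f^p\in\Lip_b(H)$. By Proposition \ref{pprod}, along a subsequence we have $S_{t/n}^nf\to p_t^\mu f$ and $S_{t/n}^nf^p\to p_t^\mu f^p$ at every point of a set $M\subset H_0$ of full measure. Proposition \ref{pdisc} with $h=t/n$ gives \eqref{harnack} for $x,y\in M$. A set of full measure is dense in the support $H_0$, so by continuity \eqref{harnack} holds for all $x,y\in H_0$.

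Now let $0\le f\in B_b(H)$ and fix $x,y\in H_0$. As $\nu=p_t^\mu(x,\cdot)+p_t^\mu(y,\cdot)$ is a finite Borel measure on $H$, there are $0\le f_k\in\Lip_b(H)$ converging to $f$ in $L^p(H,\nu)$. Both sides of \eqref{harnack} for $f_k$ converge to the corresponding sides for $f$. $\Box$\bigskip

The corollary follows essentially as in \cite[Section 4]{DRW}. We include the argument to show that it does not involve (H5).\medskip

\noindent{\bf Proof of Corollary \ref{cor}.} (i) By monotone convergence, \eqref{harnack} extends to all nonnegative Borel functions. Let $0\le f\in L^p(H,\mu)$. Since $\mu$ is invariant, $p_t^\mu f^p(y)<\infty$ for some $y\in H_0$. Hence $p_t^\mu(f-f\wedge k)^p(y)\to0$ as $k\to\infty$. By \eqref{harnack}, the continuous functions $p_t^\mu(f\wedge k)$ then converge to $p_t^\mu f$ uniformly on bounded subsets of $H_0$. The general case follows by linearity.

(ii) Suppose that $\mu_1\ne\mu_2$ both satisfy (H4). Then so does $\mu=(\mu_1+\mu_2)/2$. Because $\mu_i\le2\mu$, the identity $\int L_\mu g\,d\mu_i=0$ extends from $\mathcal E_A(H)$ to $D(L_\mu)$. So $\mu_1$ and $\mu_2$ are invariant for $p_1^\mu$, and hence so is $\lambda=\mu_1-\mu_2$. Its positive and negative parts are nonzero, are carried by $H_0$, and satisfy $\lambda^\pm\le\lambda^\pm p_1^\mu$. Comparing total masses gives $\lambda^\pm=\lambda^\pm p_1^\mu$. By \eqref{harnack} for indicator functions, the measures $p_1^\mu(x,\cdot)$, $x\in H_0$, all have the same null sets. Therefore $\lambda^+$ and $\lambda^-$ are equivalent, which contradicts their mutual singularity. $\Box$

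\end{document}
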